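\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Kh}{\mathcal H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\br}[1]{[\![#1]\!]}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\gr}{gr}

\title{Khovanov's invariant of link cobordisms with moving boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khovanov conjectured that the map which a link cobordism induces on his
homology is invariant, up to sign, under ambient isotopy. Jacobsson proved
this for isotopies which fix the boundary, and showed that it fails
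otherwise. We prove an invariance theorem with no hypothesis on the
boundary. The Khovanov homology of every link has a canonical finite
filtration, and the leading term of a cobordism map is invariant under all
ambient isotopies, up to sign and finite symmetry groups of the two links.
In particular, all monodromy groups are virtually nilpotent. Conversely,
every rational matrix whose eigenvalues are roots of unity occurs in the
monodromy of a knot, and the ambiguity of the full map can be infinite.
\end{abstract}
\maketitle

\section{Introduction}

Khovanov \cite{K} assigned bigraded homology groups $\Kh(L)$ to an oriented
link $L$, and a homomorphism $\phi_\Sigma:\Kh(L_0)\to\Kh(L_1)$ to a link
cobordism $\Sigma\subset\mathbb R^3\times[0,1]$. He conjectured that
$\pm\phi_\Sigma$ is unchanged by ambient isotopy. Jacobsson \cite{J} found
that a link can be moved back to itself so as to induce an automorphism
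other than $\pm1$. He called the group of such automorphisms the
\emph{monodromy group}, and proved the conjecture for isotopies which keep
$\partial\Sigma$ in place.

That theorem has since been extended to tangles \cite{BN,K2}, freed of its
sign \cite{CMW,Bl}, and extended to $S^3\times[0,1]$ \cite{MWW}. The map is
also unchanged by rim surgery \cite{RZ}. These results keep the boundary
fixed. For links with finite mapping class groups the hypothesis can be
dropped at a finite cost, as in \cite{HS}. In general these groups are
large: that of a sum of three non-trivial knots contains a free group of
rank two. Their action is understood in special cases, such as the braiding
of parallel components \cite{GLW} and the motion of split parts round each
other \cite{GL}; see also \cite{CY,Y}. We know of no earlier result which
restricts it for all links.

Coefficients are rational unless we say otherwise. Our main result is the
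following.

\begin{theorem*}[Theorem \ref{main}, Section \ref{recover}]
For every oriented link $L$ there is a canonical finite filtration of
$\Kh(L)$, and a finite group $\Gamma(L)$ acting up to sign on the associated
graded space. For a cobordism $\Sigma$ from $L_0$ to $L_1$, the leading term
of $\phi_\Sigma$ is invariant under \emph{all} ambient isotopies, up to sign
and the action of $\Gamma(L_0)\times\Gamma(L_1)$. Every monodromy group has
a unipotent subgroup of finite index.
\end{theorem*}

For non-split $L$, the group $\Gamma(L)$ is the mapping class group of
$(S^3,L)$ modulo twists along tori. The theorem implies that monodromy
operators are \emph{quasi-unipotent}, that is, their eigenvalues are roots
of unity. This restriction is sharp, even for knots: every quasi-unipotent
rational matrix is the restriction of a monodromy operator to an invariant
subspace (Theorem \ref{examples}). The same examples show that $\phi_\Sigma$
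itself can take infinitely many values on one ambient isotopy class of
discs.

Section \ref{kh} recalls the complexes of tangles. Section \ref{mon} treats
two kinds of motions, twists and slides. Section \ref{conj} contains the
examples and the statement of the main theorem, which is proved in Section
\ref{pf}. The last section applies it to Lefschetz polynomials.

\section{Khovanov homology}\label{kh}

\subsection{Complexes of tangles}

Let $A=\Q[X]/(X^2)$. We write $\br T$ for Bar-Natan's complex \cite{BN} of a
tangle diagram $T$, in the category of flat diagrams and dotted cobordisms.
A dot acts as $X$. Homological degree counts 1-smoothings. Subtracting the
number of negative crossings makes it invariant, and we usually suppress
this shift. The product $TT'$ is $T$ stacked on top of $T'$. The top-bottom
reflection of $T$ is $T^\vee$, and its closure is $\cl(T)$. Tensor products
follow the Koszul sign rule. We use three known facts.

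\begin{itemize}
\item[(F1)] Tangle cobordisms induce chain maps, defined over $\Z$ and
compatible with gluing. Up to sign and homotopy they are invariant under
isotopy rel boundary \cite{J,BN,K2}. For links, the isotopy may take place
in $S^3\times[0,1]$ \cite{MWW,LS}.
\item[(F2)] Moving a dot past a crossing changes its sign, up to homotopy
\cite{BS}. A saddle followed by its reverse is the sum of the dots at its
feet. Thus an orientable handle on a component multiplies by $\pm2X$.
\item[(F3)] Suppose that a cobordism between split links is a union of
disjoint, possibly linked, cobordisms between corresponding parts. Its map
is, up to sign, the tensor product of their maps \cite{GL}.
\end{itemize}

\subsection{Simple functors}

Circles in flat diagrams can be removed by delooping. If $a,b$ have $2n$
ends and no circles, then $\Hom(a,b)$ has a basis of unions of discs, each
with at most one dot. Give such an element the \emph{weight}
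$n-\#\text{discs}+2\,\#\text{dots}$. Weight is additive under composition,
and only identities have weight zero. Our category is thus that of finitely
generated projective modules over a finite-dimensional algebra, the arc
algebra, whose radical is the part of positive weight. By Gaussian
elimination, every bounded complex is equivalent to a \emph{minimal} one,
with differential in the radical.

Let $S_a$ be the additive functor which sends $a$ to $\Q$ and kills the
radical and the other diagrams without circles. The homology $HS_a(Y)$
counts the copies of $a$ in the minimal complex of $Y$. When $a$ is the
identity diagram $1$, we write $V$ for $S_a$; this gives the sutured
homology of \cite{GW}. We have $V(YY')=V(Y)\otimes V(Y')$. For flat $y$
there is a natural surjection
\[
 \nu:\Kh(\cl y)=\Hom(1,y)\to V(y),\qquad f\mapsto V(f)(1).
\]
It kills dots on the closing arcs.

\section{Monodromy}\label{mon}

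\subsection{Motions}

Let $\G(L)$ be the group of isotopy classes of diffeomorphisms of $(S^3,L)$
which preserve both orientations. By \cite{Ha},
$\mathrm{Diff}^+(S^3)\simeq SO(4)$. So each $g\in\G(L)$ is the end of an
isotopy starting at the identity, unique up to homotopy and a full rotation
of the plane of the diagram. By (F1), $g$ acts on $\Kh(L)$ up to sign. These
operators form the monodromy group.

Our basic tool is the following. Triangular forms of the third Reidemeister
move were used in \cite{BN,CMW,MWW}.

\begin{lemma}\label{tri}
Let $C$ be a set of crossings. Suppose that an isotopy moves small balls
round them only by translations and rotations parallel to the plane of the
diagram. Then its chain map can be chosen \emph{triangular}: it never turns
a 1-smoothing in $C$ into a 0-smoothing. The diagonal entry at a resolution
$s$ of $C$ is, up to sign and homotopy, the map of the same isotopy of the
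resolved diagram.

A diffeomorphism $g$ of $(S^3,L)$ which is the identity on the balls is the
end of such an isotopy.
\end{lemma}

\begin{proof}
In general position, the only moves which involve $C$ are third Reidemeister
moves in which a strand passes over or under one ball. Both sides of such a
move are cones on the saddle in the ball. By (F1), the maps which pass the
strand across the two resolutions commute with the saddle up to homotopy,
after adjusting a sign. They therefore extend to a triangular equivalence of
the cones, over $\Z$. Both sides are braids, so the homotopy classes of maps
of bidegree zero form a copy of $\Z$. Our equivalence is thus the
Reidemeister map up to sign.

For the last claim, take any isotopy ending at $g$. A frame at the centre of
each ball traces a loop in $GL_3^+(\mathbb R)$. Deform these loops into
$SO(2)$ and apply isotopy extension.
\end{proof}

In this situation $g$ acts on a spectral sequence from $\bigoplus_s\Kh(L_s)$
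to $\Kh(L)$, where $L_s$ is the resolved link. If $g$ is quasi-unipotent on
every $\Kh(L_s)$, it is quasi-unipotent on $\Kh(L)$.

\subsection{Twists along tori}

\begin{lemma}[Grigsby--Licata--Wehrli \cite{GLW}]\label{swap}
The half twist which exchanges two parallel components of a link acts with
square $\pm1$.
\end{lemma}

\begin{proof}
To perform the exchange, create two crossings by a second Reidemeister move,
carry one of them once round, and cancel them. The Reidemeister maps involve
only the two resolutions with exactly one 1-smoothing. By Lemma \ref{tri},
only diagonal entries contribute. So the map is $\pm1+e$, where $\pm e$ caps
off the two components by an annulus and then creates them again. By (F2),
$e^2=\pm2e$. The map is thus diagonalizable with integer eigenvalues. These
are $\pm1$, since it is invertible over $\Z$.
\end{proof}

A \emph{twist} along a torus in $S^3\setminus L$ is a diffeomorphism
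supported in a collar $\mathbb R^2/\Z^2\times[0,1]$, where it is
$(x,t)\mapsto(x+tv,t)$ for some $v\in\Z^2$.

\begin{lemma}\label{twist}
A twist acts on $\Kh(L)$ by a unipotent operator, up to sign.
\end{lemma}

\begin{proof}
The torus bounds a solid torus $W$, and we put the collar outside $W$. Draw
$L\cap W$ on an annulus, and apply Lemma \ref{tri} to its crossings. Each
$L_s\cap W$ consists of parallel copies of the core and split unknots. The
twist is the end of an isotopy which rotates $W$, and this moves the copies
of the core by a pure braid. By (F3) and Lemma \ref{swap}, the diagonal
entry acts on $\Kh(L_s)$ by a sign $\epsilon_s$.

These signs commute with the saddle maps between the groups $\Kh(L_s)$. It
suffices to show that every saddle map is non-zero, for then all the
$\epsilon_s$ agree. A saddle which absorbs or splits off a trivial circle
becomes an isotopy after composition with a birth or a death. Any other
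saddle turns a trivial circle into two copies of the core, or conversely.
The composite of these two is multiplication by $\pm2X$ on a split unknot,
which is non-zero.
\end{proof}

\subsection{Slides}

\begin{definition}
A \emph{cabled tangle} of width $n$ is obtained from a $(1,1)$-tangle
diagram by replacing its open component with $n$ blackboard parallel copies.
Closed components are allowed. If $T$ is cabled and $P$ is any
$(n,n)$-tangle, we can shrink $P$ and carry it upwards along the cable. This
isotopy is the \emph{slide} $s_{T,P}:TP\to PT$.
\end{definition}

Slides of cabled tangles satisfy the braid relation, because an isotopy
inside $P$ can be performed before or after $P$ is slid. A \emph{pure braid
of slides} is a composite of slides and their inverses which returns each
factor of a product $T_1\cdots T_k$ of cabled tangles to its place.

\begin{lemma}\label{slide}
{\rm(a)} With a suitable sign, $s_{T,P}$ induces the map
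$\mathrm{flip}\circ R_{T,P}$ on $HV(T)\otimes HV(P)$, where $R_{T,P}-1$
strictly lowers the degree of the first factor and raises that of the
second.

{\rm(b)} With these signs, every pure braid of slides is unipotent on
$HV(T_1\cdots T_k)$.
\end{lemma}

\begin{proof}
(a) Apply Lemma \ref{tri} to the crossings of $P$. Only resolutions $P_s$
consisting of the identity diagram and circles survive under $V$. For these,
the slide commutes up to sign with the birth of all the circles. It commutes
with dots on the circles by (F2), since a strand of the cable passes an even
number of crossings. Hence it is $\epsilon_s$ times the flip, for some sign
$\epsilon_s$. Now close up and carry $P$ back to its place. This motion is a
twist, with diagonal entry $\epsilon_s$ at $s$. The proof of Lemma
\ref{twist} shows that all the $\epsilon_s$ agree.

(b) Put $U=\bigoplus_iHV(T_i)$, and assemble the maps of (a) into an
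operator $R=1+\sum b_\alpha\otimes a_\alpha$ on $U\otimes U$. Here the
$a_\alpha$ raise degree, the $b_\alpha$ lower it, and each family is
homogeneous and linearly independent. Let $\mathfrak a$ and $\mathfrak b$ be
their spans. The braid relation gives
\[
 R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12},
\]
with no sign, since both sides are unitriangular. As in \cite{FRT}, we read
this as a relation in the middle factor. The constant terms cancel. On the
left, $a_\alpha b_\gamma$ has coefficient
$\pm(b_\alpha\otimes1)R(1\otimes a_\gamma)$. These coefficients are linearly
independent, because $x\otimes y\mapsto(x\otimes1)R(1\otimes y)$ is
unitriangular. Therefore
\[
 \mathfrak a\mathfrak b\subset\mathfrak b\mathfrak a+\mathfrak a+\mathfrak b.
\]

Consider a simple graded subquotient of $U$ under $\mathfrak a$ and
$\mathfrak b$, and a vector $u\ne0$ of top degree in it. Then
$\mathfrak au=0$. By the last inclusion and induction on $j$, the space
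$\sum_{j\ge1}\mathfrak b^ju$ is stable under $\mathfrak a$. It does not
contain $u$, so it is zero. Thus $U$ has a graded flag on whose quotients
$\mathfrak a$ and $\mathfrak b$ act by zero. All the $R_{ij}$ are then
simultaneously unitriangular on $U^{\otimes k}$, and a pure braid acts by a
product of these and their inverses.
\end{proof}

\section{Khovanov's conjecture}\label{conj}

\subsection{Examples}

Jacobsson's counterexamples have finite order. The conjecture fails more
seriously than that.

\begin{theorem}\label{examples}
{\rm(a)} There are a knot $K$ and ambient isotopic discs $\Sigma_i$,
$i\in\Z$, from the empty link to $K$, whose maps $\pm\phi_{\Sigma_i}$ are
pairwise distinct.

{\rm(b)} Every quasi-unipotent rational matrix is the restriction of a
monodromy operator of some knot to an invariant subspace.
\end{theorem}

The main task is to find two cabled knots with $R\ne1$. We detect this with
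a homology operation of degree three. On four ends, it counts the sequences
saddle, dot, saddle in a minimal complex; compare \cite{KWZ}.

Record \emph{cup diagrams}, that is flat $(2n,0)$-diagrams, by their arcs.
Put
\[
 I=\{14,23\},\quad E=\{12,34\},\quad
 \theta=\{16,23,45\},\quad \mu=\{12,36,45\}.
\]
Bending the ends $3,4$ downwards identifies $I$ and $E$ with the flat
$(2,2)$-diagrams, and $I$ becomes the identity. Let $(a,b)$ be $(I,E)$ or
$(\theta,\mu)$. Define three functionals on radical morphisms. The
functionals $\lambda$ and $\lambda'$ take the coefficients of the saddles
$a\to b$ and $b\to a$. The functional $\delta$ on endomorphisms of $b$
vanishes outside weight two. On the dots on the listed arcs it takes the
values $1,-1$ for $E$, and $1,-1,1$ for $\mu$.

Each functional kills products of radical morphisms. For $\delta$, this is
because a product of weight two is a sum of dots on consecutive arcs of the
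list. So each defines an extension of simple functors, and we put
\[
 \beta=\lambda'\delta\lambda\in\Ext^3(S_a,S_a).
\]
This class has weight four. It acts naturally on $HS_a(Y)$, as a composite
of three connecting homomorphisms. For a $(2,2)$-diagram $P$, let $P^{(i)}$
be the $(6,6)$-diagram with $P$ on the strands $2i-1,2i$.

\begin{lemma}\label{cartan}
For complexes $P,P'$ of $(2,2)$-diagrams, $\beta$ acts on $HV(PP')$ as
$\beta\otimes1+1\otimes\beta$. For a complex $Y$ of cup diagrams with six
ends, $S_\theta(P^{(i)}Y)=V(P)\otimes S_\theta(Y)$, and $\beta$ acts on its
homology as $c_i\beta\otimes1+1\otimes\beta$, where $c_1=1$ and $c_2=c_3=0$.
\end{lemma}

\begin{proof}
The tensor decomposition holds because $\theta$ has no arc joining $2i-1$ to
$2i$. In both cases, pull $\beta$ back along the product functor and apply
the K\"unneth formula for $\Ext$.

For $a=I,\theta$ and $j>0$, the weights in $\Ext^j(S_a,S_a)$ are positive
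and even. The weight two part of $\Ext^2(S_a,S_a)$ is dual to the space of
linear relations among composites of two saddles from $a$ to $a$. These
composites are the sums of two distinct dots on $a$, and are linearly
independent. So the mixed K\"unneth summands have weight at least six, and
do not contribute.

The two other components are found by restricting one variable to $I$ or
$\theta$. The functor $P\mapsto P^{(1)}\theta$ sends $I,E$ to $\theta,\mu$
and respects the three functionals, so $c_1=1$. For $i=2,3$ the diagram
$\mu$ does not occur in $P^{(i)}\theta$, so $c_i=0$.
\end{proof}

Call a flat $(2n,2n)$-diagram \emph{separated} if it has no through strands.
A diagram $y$ defines a bimodule $(a,b)\mapsto\Hom(a,yb)$ over the category
of cup diagrams. For $y=cd^\vee$ this is $\Hom(a,c)\otimes\Hom(d,b)$, so
separated diagrams correspond to projective bimodules. The next lemma is a
form of a result of Rozansky \cite{R}. Let $\tau$ be the braid
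$\sigma_1\cdots\sigma_{2n-1}$.

\begin{lemma}\label{roz}
Fix $N\ge1$. For large $r$, a shift of $\br{\tau^{2r}}$ is equivalent to a
minimal complex $\Omega$ in degrees $\le0$, whose terms in degrees $\ge-N$
are separated and begin a projective resolution of
$(a,b)\mapsto\Hom(a,\rho b)$. Here $\rho$ is an automorphism which rotates
cup diagrams and dots by $2r$ places, and rotates saddles up to sign.
\end{lemma}

\begin{proof}
Let $\Delta_j$ be the full twist on $j$ strands, and let $c$ be the number
of crossings of $\Delta_{2n}=\tau^{2n}$. A diagram with $j$ through strands
is a product $y=ab$, where the $(2n,j)$-diagram $a$ consists of cups and
through strands. The tangle $\Delta_{2n}a$ is isotopic to $a\Delta_j$. With
its through strands oriented upwards, it has $2n^2-j^2/2$ negative
crossings. So multiplication by $\Delta_{2n}$ replaces a term $y$ by a copy
of $y$ which is $2n^2-j^2/2$ degrees higher, and by terms with fewer through
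strands which are at most $c$ degrees higher. The number of through strands
drops at most $n$ times. With $m=\lfloor r/n\rfloor$, the non-separated
terms of the minimal complex of $\br{\tau^{2r}}$ therefore have degree at
most $(2n^2-2)m+(n+1)c$. Shift down by $2rn\ge2n^2m$. For large $r$ these
terms then lie below degree $-N$.

For a cup diagram $b$, the tangle $\tau^{2r}b$ is isotopic to the rotated
diagram, and has $2rn$ negative crossings in any orientation. These
isotopies define $\rho$. It rotates cobordisms up to sign by (F1). There is
no sign on dots by (F2), since each strand of $\tau^{2r}$ passes an even
number of crossings. So the homology of $\Omega$, as a complex of bimodules,
is $\Hom(a,\rho b)$ in degree zero. By minimality and Nakayama's lemma the
top term of $\Omega$ contributes to homology, so it lies in degree zero.
\end{proof}

Let $T_1$ be obtained from the 6-braid $\tau^{2k}$, with $3\nmid k$, by
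closing all strands but the first two. Obtain $T_2$ in the same way from the
4-braid $\tau^{2l}$, with $l$ odd. These are 2-cables of the long $(3,k)$
and $(2,l)$ torus knots. We draw them as cabled tangles, using curls for the
framing.

\begin{lemma}\label{beta}
For large odd $l$, the operation $\beta$ is non-zero on $HV(T_2)$.
\end{lemma}

\begin{proof}
Take $N=4$. In degrees $\ge-3$ we may compute with the bar resolution in
place of $\Omega$. Its terms in degree $-p$ are
\[
 c_0(\rho^{-1}c_p)^\vee\otimes[f_1|\cdots|f_p],
 \qquad f_i:c_{i-1}\to c_i\text{ radical}.
\]
The inner faces of the differential compose neighbouring letters. The outer
faces are $f_1$ on the first diagram and $(-1)^p(\rho^{-1}f_p)^\vee$ on the
second. Closing the strands $3,4$ turns $cd^\vee$ into the product of the
corresponding $(2,2)$-diagrams.

Let $S:I\to E$ and $S':E\to I$ be the saddles, and let $D$ be the dot on the
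arc $12$ of $E$ minus the dot on $34$. Since $DS=0$ and $S'D=0$, the element
$z=[S|D|S']$ is a cycle after applying $V$. The operation $\beta\otimes1$
removes its letters from the left, and gives $\delta(D)[\ ]=2[\ ]$. The
operation $1\otimes\beta$ removes them from the right, with sign
$(-1)^{3+2+1}=1$. Since $l$ is odd, $\rho D=-D$. Also $D^\vee=-D$. Finally,
$\rho$ fixes $S'S$, so it multiplies $S$ and $S'$ by the same sign. Hence
$(1\otimes\beta)z=2[\ ]$ too. By Lemma \ref{cartan}, $\beta z=4[\ ]$. This
is not a boundary, because $V$ kills the outer faces.
\end{proof}

\begin{lemma}\label{R}
Fix such an $l$. For large $k$ prime to $3$, we have $R_{T_1,T_2}\ne1$.
\end{lemma}

\begin{proof}
Let $P=\br{T_2}$, in degrees $0,\dots,c$. Take $\Omega$ for the 6-braid with
$N=c+1$. The complexes $\Omega P^{(i)}$ and $P^{(i)}\Omega$ are separated in
degrees $\ge-1$. So constructions defined on separated diagrams apply to
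their homology in degrees $\ge0$, and we stay in this range. Put
$\Theta=\theta\theta^\vee$ and $W=HS_\Theta(\Omega)$. Then $W$ lies in
degrees $\le0$, and $W^0\ne0$ because $\rho\theta=\theta$. Applying
$HS_\Theta$ to either complex gives $W\otimes HV(P)$.

Let $G(y)$ be $V$ of the diagram obtained by closing the last four strands
of $y$. Then $G(\Theta)=A$. Taking the coefficient of $1$ defines a natural
surjection $\pi:G\to S_\Theta$ on separated diagrams. Indeed, $G(y)$ is a
quotient of $\Kh(\cl y)$ by $\nu$. If $y$ is separated and has no circles,
then $\cl y$ has at most three circles. Radical morphisms lower the quantum
degree, so they cannot reach the generator $1\otimes1\otimes1$ of
$\Kh(\cl\Theta)$. The induced map $\pi:HV(T_1)\to W$ is onto in degree zero,
the top degree. Also, $\pi$ commutes with carrying $P$ round the closing
arcs. This need only be checked for $P=I$ and $y=\Theta$, where it is clear.

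The slide takes $P$ through the braid three times, and only the last time
does it emerge in position $1$. The three passages induce automorphisms
$t_1,t_2,t_3$ of $W\otimes HV(P)$, and
\[
 (\pi\otimes1)R_{T_1,T_2}=\pm t_3t_2t_1(\pi\otimes1).
\]
Let $\varepsilon$ be the projection onto $W^0\otimes HV(P)$. By Lemma
\ref{tri}, $t_j$ never raises the degree in $W$. Hence
$\varepsilon t_j=h_j\varepsilon$, with $h_j$ invertible.

Let $\beta$ act through the upper halves of separated diagrams. It is
$\beta\otimes1$ for $\Omega P^{(i)}$. By Lemma \ref{cartan}, it is
$\beta\otimes1+c_i(1\otimes\beta)$ for $P^{(i)}\Omega$. Put
$\alpha=\varepsilon(\beta\otimes1)$. Naturality of $\beta$ gives
\[
 \alpha t_1=h_1\alpha,\qquad \alpha t_2=h_2\alpha,\qquad
 \alpha t_3=h_3\alpha-(1\otimes\beta)h_3\varepsilon .
\]
For $z\in W^0\otimes HV(P)$ we have $\alpha z=0$, and so
\[
 \alpha t_3t_2t_1z=-(1\otimes\beta)h_3h_2h_1z.
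\]
By Lemma \ref{beta} this is non-zero for some $z$. Then $t_3t_2t_1z$ has a
component in $W^{-3}\otimes HV(P)$. Since $z$ lies in the image of
$\pi\otimes1$, the lemma follows.
\end{proof}

We now pass from tangles to discs, using Whitehead doubles of deform-spun
discs; compare \cite{JZ,GHKP}.

\begin{proof}[Proof of Theorem \ref{examples}]
(a) Put $T=T_1T_2$ and $M=s_{T_2,T_1}s_{T_1,T_2}$. By Lemma \ref{slide},
$M$ is unipotent on $HV(T)$. It is not the identity. Otherwise
$R_{T_1,T_2}$ would be the inverse of a map which never lowers the degree in
$HV(T_1)$, contrary to Lemma \ref{R}.

Let $C$ be the clasp of a cup and a cap, with two negative crossings, and
let $K=\cl(TT^\vee C)$. The resolution of $C$ with two 1-smoothings is $I$
together with a circle. Define $\kappa:\Kh(\cl(YC))\to HV(Y)$ by projecting
onto this resolution, taking the coefficient of $1$ on the circle, and
applying $\nu$. The differentials into this resolution have the form
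$y\mapsto Xy\otimes1+y\otimes X$, so $\kappa$ comes from a chain map. It is
natural in $Y$. The diagram $\cl(C)$ is an unknot. The class of its disc is,
up to sign, the state $1\otimes1\otimes1$, which is alone in its bidegree.
So $\kappa$ takes this class to $\pm1$.

Spinning $T$ through a half turn gives concordances $\eta:I\to TT^\vee$ and
$\eta':T^\vee T\to I$, and the composite $T\to TT^\vee T\to T$ is isotopic
to the identity. Hence an endomorphism $f$ of $HV(T)$ is determined by
$(f\otimes1)\eta(1)$. Let $\Sigma_i$ be the disc for $\cl(C)$, followed by
$\eta$ and by the trace of $M^i$. These discs are ambient isotopic, and
\[
 \kappa\,\phi_{\Sigma_i}(1)=\pm(M^i\otimes1)\eta(1).
\]
The powers of a non-trivial unipotent operator are distinct up to sign. This
proves (a).

(b) Let $Z_0$ be the span of the vectors $(M^i\otimes1)\eta(1)$. Form a
connected sum $K'$ of $mr$ copies of $K$, placed symmetrically round a
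circle and attached along closing arcs. Its complex is the tensor product
over $A$ of the complexes of the summands. Since $\kappa$ kills dots on
closing arcs, $\kappa^{\otimes mr}$ is defined on $\Kh(K')$. Its image
contains $Z^{\otimes m}$, where $Z=Z_0^{\otimes r}$.

Let $g$ apply $M$ to the first $r$ summands and then rotate the diagram by
$2\pi/m$. With a suitable sign, $g$ acts on $Z^{\otimes m}$ by applying
$M^{\otimes r}$ to the first factor and permuting the factors cyclically. By
the Clebsch--Gordan rule, $Z$ contains $r-1$ independent Jordan blocks of
size $r-1$. Take $m$ of them, $B_1,\dots,B_m$. The space
$B_1\otimes\dots\otimes B_m$ and its rotations are independent, and $g$
permutes them cyclically. With $t$ acting as $g$, their sum contains
$\Q[t]/(t^m-1)^{r-1}$. We get $\lfloor(r-1)/m\rfloor$ independent copies of
this module. For suitable $m$ and large $r$, any given quasi-unipotent
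matrix is therefore a subquotient of $\Kh(K')$. A subquotient of a
finite-dimensional $\Q[t]$-module is isomorphic to a submodule.
\end{proof}

\subsection{Invariance with moving boundary}\label{recover}

\begin{definition}
For non-split $L$, let $\PP(L)\subset\G(L)$ be generated by the twists along
tori in $S^3\setminus L$. In general, let $\PP(L)$ consist of the classes
which preserve each non-split part $L'$ of $L$ and give an element of
$\PP(L')$. This is a normal subgroup. Put $\Gamma(L)=\G(L)/\PP(L)$.
\end{definition}

Let $\phi\ne0$ be a map between spaces with finite decreasing filtrations
$F$, and let $r$ be the largest integer such that $\phi(F^i)\subset F^{i+r}$
for all $i$. The \emph{leading term} of $\phi$ is the induced map of degree
$r$ between the associated graded spaces. It is non-zero. The leading term
of $0$ is $0$.

\begin{theorem}\label{main}
Let $L$, $L_0$ and $L_1$ be oriented links.
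\begin{itemize}
\item[(a)] The group $\Gamma(L)$ is finite. Each element of $\PP(L)$ acts on
$\Kh(L)$ as $\pm u$ with $u$ unipotent. If $F^i$ is the span of the images
of all products $(u_1-1)\cdots(u_i-1)$, then $F^c=0$ for some $c$. The group
$\Gamma(L)$ acts on $\gr\Kh(L)$ up to sign.
\item[(b)] Let $\Sigma,\Sigma'$ be ambient isotopic cobordisms from $L_0$ to
$L_1$, with no condition on the boundary during the isotopy. Then the
leading terms of $\phi_\Sigma$ and $\phi_{\Sigma'}$ agree up to sign and the
action of $\Gamma(L_0)\times\Gamma(L_1)$.
\item[(c)] If the isotopy moves each $L_j$ by an element of $\PP(L_j)$, the
leading terms agree up to sign. If these elements lie in the $c$-th terms of
the lower central series, where $F^c=0$ for both links, then
$\phi_{\Sigma'}=\pm\phi_\Sigma$.
\end{itemize}
\end{theorem}

\begin{remark}
The integral monodromy group is also virtually nilpotent. Indeed, the
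operators which are unipotent over $\Q$ and trivial on the finite torsion
subgroup form a nilpotent subgroup of finite index.
\end{remark}

\section{Proof of the main theorem}\label{pf}

The proof rests on three lemmas. The first two treat the two ways in which a
braid group can move a link. The third shows that there are no others.

\begin{lemma}[Parallel patterns]\label{parallel}
Let $B$ be an annulus. Suppose that $B\times S^1$ is embedded in $S^3$ and
meets $L$ inside solid tori $d_i\times S^1$, where the $d_i$ are disjoint
discs. Let $b$ be the end of an isotopy of $B$ rel $\partial B$, and suppose
that $b$ is the identity on the $d_i$. Then $b\times\mathrm{id}$ is
quasi-unipotent on $\Kh(L)$.
\end{lemma}

\begin{proof}
Draw the part of $L$ in each $d_i\times S^1$ on an annulus made of fibres,
and resolve its crossings. By Lemma \ref{tri} and (F3), we may assume that
$L$ meets $B\times S^1$ in $N$ fibres. They move by a pure braid in $B$. By
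Lemma \ref{swap}, the braid group of $B$ acts, up to sign, through its
quotient by the squares of the elementary exchanges. This quotient is
$\Z^N\rtimes S_N$. A generator of $\Z^N$ takes one point round its own
concentric circle in $B$. This motion is a product of two twists along
parallel tori. Thus our operator is a product of commuting operators which
are unipotent up to sign, by Lemma \ref{twist}.
\end{proof}

\begin{lemma}[Connected sums]\label{sums}
Let $T=T_1\cdots T_k$ be a product of cabled tangles of width $n$. Every
pure braid of slides $g$ is quasi-unipotent in the algebra of homotopy
classes of endomorphisms of $\br T$. It is therefore quasi-unipotent on
$\Kh(\cl(TQ))$ for every $(n,n)$-tangle $Q$.
\end{lemma}

\begin{proof}
We use induction on $n$. The algebra is finite-dimensional, and idempotents
split in the bounded homotopy category. Let $Y$ be the summand of $\br T$
belonging to the eigenvalues of $g$ which are not roots of unity. By Lemma
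\ref{slide}(b), $HV(Y)=0$. So the minimal complex of $Y$ contains no
identity diagram. For $n\le1$ this gives $Y\simeq0$.

For $n\ge2$, let $a$ be an $(n,n-2)$-diagram with one cup. Pulling the cup
along the cable gives an isotopy from $Ta$ to $aT'$, where $T'$ has width
$n-2$. This takes place inside a tube round the cable, and $g$ comes from a
motion of that tube. So it carries $g$ to the same braid of slides of $T'$,
up to sign. By induction, $Ya\simeq0$.

Every term of the minimal complex of $Y$ has the form $xa^\vee$ for some
such $a$. The complex of maps from $xa^\vee$ to $Y$ is that of maps from $x$
to $Ya$, and is acyclic. Hence the complex of maps from $Y$ to $Y$ is
acyclic, and $Y\simeq0$.
\end{proof}

\begin{lemma}\label{jsj}
If $L$ is non-split, then $\Gamma(L)$ is finite and every element of $\G(L)$
is quasi-unipotent on $\Kh(L)$.
\end{lemma}

\begin{proof}
For the empty link, the unknot and the Hopf link, $\G(L)$ is finite.
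Otherwise, cut the exterior along its JSJ tori. Each piece is either
hyperbolic, with finite mapping class group, or uniquely Seifert fibred over
a planar base. For the facts on mapping classes used here, see
\cite[\S\S25, 27]{Jo}.

The homology of a torus in $S^3$ has a basis which is canonical up to signs,
given by the classes that bound on its two sides. So a subgroup of finite
index in $\G(L)$ preserves each piece, each of its boundary tori and each
exceptional fibre, acts trivially on the homology of these tori, and is
isotopic to the identity on the hyperbolic pieces. An element $g$ of this
subgroup is a commuting product of twists along these tori and of
fibre-preserving diffeomorphisms $g_Y$ supported in the Seifert pieces $Y$.

Since the base of $Y$ is planar, $g_Y$ is determined up to twists along
$\partial Y$ by its class in the pure mapping class group of the base. Here
cone points and boundary circles count as punctures. That group is generated
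by Dehn twists, which lift to twists along tori. Hence $g\in\PP(L)$, and
$\Gamma(L)$ is finite. By Lemma \ref{twist}, it remains to show that each
$g_Y$ is quasi-unipotent, and we may alter $g_Y$ by twists along
$\partial Y$.

The components $W_0,\dots,W_k$ of the complement of $Y$ in $S^3$ are solid
tori or non-trivial knot exteriors. The latter can be replaced by solid tori
so that the result is again $S^3$ and the new cores form an unlink
\cite{B1}. By \cite{BM}, the cores of all $k+1$ solid tori and the fibres of
$Y$ are then orbits of an action $(z,w)\mapsto(t^pz,t^qw)$ with $p,q$
coprime. The only exception is that for $(p,q)=(1,0)$ one core, say that of
$W_0$, is the circle of fixed points.

\emph{Case $pq\ne0$.} Any two orbits link, so at most one $W_i$ was
replaced. Its core is unknotted, so we may take it to be a coordinate
circle. The $W_i$ away from the two coordinate circles are then fibred solid
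tori in a region $B\times S^1$ of the original sphere, with $B$ an annulus.
Every pure mapping class of the base comes from a pure braid of their discs
in $B$. Lemma \ref{parallel} applies.

\emph{Case $(p,q)=(1,0)$, with $W_0$ a non-trivial knot exterior.} The fixed
circle links every other core, so $W_1,\dots,W_k$ are solid tori. Their
union with $Y$ is $D^2\times S^1$. Remove a neighbourhood of one fibre of
$Y$ and apply Lemma \ref{parallel} again.

\emph{Case $(p,q)=(1,0)$, with $W_0$ a solid torus.} The fibre is now a
meridian of $W_0$. The core of $W_0$ is thus the connected sum of the knots,
possibly trivial, with exteriors $W_1,\dots,W_k$. Hence
$L=\cl(T_1\cdots T_kQ)$. Here $Q$ describes $L\cap W_0$, and $T_i$ is the
cable of the $i$-th knot together with the closed components $L\cap W_i$.
The base is a disc with $k$ holes, and by \cite{B2} its elementary braids
are realized by sliding one summand through the next. So $g_Y$ is a pure
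braid of slides, up to twists along $\partial Y$. Lemma \ref{sums} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L$ be non-split, and let $G$ be its monodromy group, with both signs
included. By Lemma \ref{jsj}, the characteristic polynomials of elements of
$G$ are products of cyclotomic polynomials, of a fixed total degree. There
are finitely many such polynomials. So the characteristic polynomial is
constant on the identity component $G^0$ of the Zariski closure of $G$, and
$G^0$ is unipotent. The closure of a unipotent cyclic group is connected, so
every unipotent element of $G$ lies in $G^0$. By Lemma \ref{twist}, $\PP(L)$
maps into $\pm G^0$. By Kolchin's theorem $G^0$ is unitriangular in some
basis, so $F^c=0$ for some $c$.

For a split link, $\PP(L)$ has finite index by Lemma \ref{jsj}. By (F3) it
acts, up to sign, through the tensor product of the unitriangular groups of
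the parts, so again $F^c=0$ for some $c$. In all cases $\PP(L)$ is normal,
so $\G(L)$ preserves the filtration. Since $\PP(L)$ acts on $\gr\Kh(L)$ by
signs, (a) follows.

An isotopy from $\Sigma$ to $\Sigma'$ moves $L_j$ by some $g_j\in\G(L_j)$.
Pushing these motions into collars shows that $\Sigma'$ is isotopic rel
boundary to $\Sigma$ composed with their traces. By (F1),
$\phi_{\Sigma'}=\pm g_1\phi_\Sigma g_0^{-1}$. Now (b) and the first part of
(c) follow from (a). Finally, the $i$-th term of the lower central series of
the unipotent group acts trivially on $F^0/F^i$. This gives the rest of (c).
\end{proof}

\section{Lefschetz polynomials}

To a cobordism $\Sigma$ from $L$ to itself with $\chi(\Sigma)=0$, Jacobsson
\cite{J} attached the Lefschetz polynomial
\[
 \pm\sum_{i,j}(-1)^iq^j
 \operatorname{tr}\bigl(\phi_\Sigma|\,\Kh^{i,j}(L)\bigr).
\]
Our filtration respects the bigrading, and traces of filtered maps can be
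computed on the associated graded space. So the Lefschetz polynomial of a
motion depends only on its image in $\Gamma(L)$. On $\PP(L)$ it is the Jones
polynomial. In particular, the cobordisms which are ambient isotopic to
$L\times[0,1]$ have only finitely many Lefschetz polynomials, although by
Theorem \ref{examples} they may induce infinitely many maps.

\begin{remark}
Theorems \ref{examples} and \ref{main} determine which single matrices occur
in monodromy, but not which groups occur. We do not know whether the
unipotent group by which $\PP(L)$ acts can be non-abelian.
\end{remark}

\end{document}
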